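\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cond}{Condition}
\newtheorem{aspt}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp rates for quantum stochastic models]{Sharp rates in the Trotter--Kato theorem for quantum stochastic models with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

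\begin{abstract}
We determine how rates of convergence pass from the coefficients of Hudson--Parthasarathy equations to their solutions. If the generator condition in the Trotter--Kato theorem of Bouten, van Handel and Silberfarb holds at rate $\varepsilon_k$, the solutions converge at rate $\sqrt{\varepsilon_k}$, and in general no faster. If the graphs of the coefficient matrices converge at rate $\varepsilon_k$, so do the solutions, and under unitarity and core conditions the converse holds. The upper bounds assume a moment condition on the limit dynamics, which is automatic for bounded limits and is necessary for rates to be preserved. As an application, the error of adiabatic elimination is of exact order $1/k$.
\end{abstract}

\maketitle

\section{Introduction}

A Hudson--Parthasarathy equation \cite{HP} describes an open quantum system together with the field that drives it. In applications one routinely replaces such an equation by a simpler one, for instance by eliminating a strongly damped cavity. Bouten, van Handel and Silberfarb \cite[theorem 2]{BHS} gave a general justification of this practice. They showed that solutions $U^{(k)*}_t$ converge strongly to $U_t^*$, uniformly on bounded time intervals, if and only if the generators of certain associated semigroups converge in the graph sense. From this they deduced an adiabatic elimination theorem with unbounded coefficients \cite[theorem 3]{BHS}.

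Neither theorem says how large the error is. The purpose of this paper is to find its order. One might hope that the solutions always converge as fast as the generators. This fails for two reasons, and we identify the correct statement in each case. First, the generators control the error only up to a square root. The quantity that controls it linearly, from above and from below, is the distance between the graphs of the full coefficient matrices. Second, the limit dynamics may carry the state to regions where the approximation is poor. We show that a coherent state inherits the rate of every approximating sequence precisely when its limit orbit has bounded moments.

\subsection*{Relation to previous work}

The convergence theorems of \cite{GvH,BS,LW,BHS}, and the later ones for repeated interactions \cite{BvH}, Markov limits \cite{BGGN}, asymptotically equivalent models \cite{BG} and feedback networks \cite{Bou}, are qualitative. The closest quantitative work that we know of is by Techakesari and Nurdin \cite{TN}, who give error bounds for truncation and for adiabatic elimination onto a finite dimensional space. They estimate matrix elements between exponential vectors and then pass to the norm. This route costs a square root and requires an approximation of the evolved state by exponential vectors. We estimate the norm directly. This gives the rate $1/k$ with a matching lower bound, permits unbounded limits, and, for bounded limits, is uniform over a Sobolev ball of possibly entangled states of system and field.

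Several of our tools are classical. The proof follows the pattern of consistency and stability, as do error estimates for ordinary semigroups \cite{IK}. Correctors go back to Kurtz \cite{Kur}, and those in section \ref{sec:singpf} are adapted from \cite{BHS}. The scaling in section \ref{sec:graph} is that of repeated interactions \cite{AP}, and the time reversal in section \ref{sec:convpf} is due to Journ\'e \cite{Jou}. The main new steps are lemma \ref{lem:sqrt} and the stability estimate of proposition \ref{prop:stab}, which needs no bound on the number of photons that the approximating model emits.

\subsection*{Organization of the paper}

Section \ref{sec:main} contains the statements. Section \ref{sec:ex} gives applications and three examples on sharpness. The upper bounds are proved in section \ref{sec:pf}, their converses in section \ref{sec:convpf}, and the singular perturbation theorem in section \ref{sec:singpf}.

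\section{Main results}\label{sec:main}

Fix a multiplicity $n$ and a time $T>0$. Hilbert spaces are separable, and inner products are linear on the right. For an interval $I$, let $\cF_I$ be the symmetric Fock space over $L^2(I;\mathbb{C}^n)$, with vacuum $\Omega$ and exponential vectors $e(f)$. As our processes are adapted, we work on $\cF=\cF_{[0,T]}$, whose number operator we call $\Lambda$. We write $e_t(f)=e(f1_{[0,t]})$ and regard $\alpha\in\mathbb{C}^n$ also as a constant function. For $u\in\cH$ and $w\in\cH^n$, put $\alpha u=(\alpha_iu)_i$ and $\alpha^*w=\sum_i\bar\alpha_iw_i$. See \cite{Par} for quantum stochastic calculus.

\begin{definition}
A \emph{model} on a Hilbert space $\cH$ with dense domain $\cD$ consists of an operator $K$, a row $L=(L_i)$, a column $M=(M_i)$, a matrix $N=(N_{ij})$ and a process $U$, subject to the following. All entries and their formal adjoints (denoted by $\dag$) map $\cD$ into itself, and
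\begin{equation}\label{eq:hp}
K+K^\dag=-LL^\dag,\qquad M=-NL^\dag,\qquad N^\dag N=NN^\dag=I.
\end{equation}
The process $U$ is a contraction cocycle: it is adapted, strongly continuous and contractive, and $U_{s+t}=U_s\sigma_s(U_t)$, where $\sigma_s$ is the time shift. Finally, $U_0=I$ and, on $\cD$ tensored with exponential vectors of step functions,
\[
dU_t=U_t\Big\{\sum_{i,j}(N_{ij}-\delta_{ij})\,d\Lambda^{ij}_t+\sum_iM_i\,dA^{i\dag}_t+\sum_iL_i\,dA^i_t+K\,dt\Big\}.
\]
\end{definition}

The formula $\langle v,T^{(\alpha\beta)}_tu\rangle=\langle v\otimes e_t(\alpha),U_t\,u\otimes e_t(\beta)\rangle$ defines a strongly continuous semigroup, whose generator $\sL^{(\alpha\beta)}$ extends $K+L\beta+\alpha^*M+\alpha^*N\beta$ on $\cD$ \cite[lemma 1]{BHS}. We have dropped the scalar normalization used in \cite{BHS}, which only shifts the generator by a constant.

We consider models $U^{(k)}$ on $\cH$ with domains $\cD^{(k)}$ and generators $\sL^{(k;\alpha\beta)}$, and a limit model $U$ on a closed subspace $\cH_0\subset\cH$ with domain $\cD_0$. The error to be estimated is
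\[
\Delta_k(\psi)=\sup_{0\le t\le T}\|U^{(k)*}_t\psi-U^*_t\psi\|,\qquad\psi\in\cH_0\otimes\cF.
\]
Two conditions on the limit are assumed throughout.

\begin{cond}[Core]\label{cond:core}
Each $\sL^{(\alpha\beta)}$ is the closure of its restriction to $\cD_0$.
\end{cond}

\begin{cond}[Complete domain]\label{cond:complete}
There are operators $X_1,X_2,\dots$ which, with their formal adjoints, map $\cD_0$ into itself, such that $\cD_0$ is a Fr\'echet space for the norms $\|u\|_p^2=\|u\|^2+\sum_{j\le p}\|X_ju\|^2$, $p\ge0$.
\end{cond}

\begin{rem}
Condition \ref{cond:complete} does not restrict the limit equation. One can take for $X_j$ all products of coefficients and their adjoints, and complete the domain. These operators are closable, so the completion lies in $\cH_0$, and the other requirements persist by continuity. For a bounded limit one can take $\cD_0=\cH_0$ and $X_j=0$.
\end{rem}

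Let $\cH_p\subset\cH_0$ be the completion of $\cD_0$ in $\|\cdot\|_p$. We use the same symbol for the norm of $\cH_p\otimes\cF$, and give it the value $\infty$ off that space. We say that $\psi$ has a \emph{smooth orbit} if
\[
\sup_{0\le t\le T}\|U_t^*\psi\|_p<\infty\qquad\text{for all }p.
\]
This property involves only the limit. It holds for every $\psi$ if $\cD_0=\cH_0$, and proposition \ref{prop:lyap} gives a criterion in terms of unbounded coefficients.

\subsection{A Trotter--Kato theorem with rates}

The \emph{graph} of the limit model is
\[
\cG=\{(u,\,y,\,Ku+Ly,\,Mu+Ny):u\in\cD_0,\ y\in\cD_0^n\},
\]
a subspace of $\cX=\cH\oplus\cH^n\oplus\cH\oplus\cH^n$. Define $\cG^{(k)}\subset\cX$ in the same way. Let $\mathsf{B}\subset\mathbb{C}^n$ consist of $0$ and the standard basis vectors. For numbers $\varepsilon_k\in(0,1]$, consider two hypotheses.
\begin{itemize}
\item[(A)] For all $\alpha,\beta\in\mathsf{B}$ and $u\in\cD_0$ there are $u^{(k)}\in\Dom(\sL^{(k;\alpha\beta)})$ with
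\[
\|u^{(k)}-u\|+\|\sL^{(k;\alpha\beta)}u^{(k)}-\sL^{(\alpha\beta)}u\|=O(\varepsilon_k).
\]
\item[(G)] For every $g\in\cG$ we have $\dist(g,\cG^{(k)})=O(\varepsilon_k)$.
\end{itemize}
No uniformity in $u$ or $g$ is required. Hypothesis (A) is the condition of \cite[theorem 2]{BHS} with a rate attached, for finitely many $\alpha,\beta$. We measure the regularity of a bounded function $f:[0,T]\to\mathbb{C}^n$ by
\[
\omega_f(\varepsilon)=\inf\big\{\|f-\phi\|_{L^2}+\varepsilon(1+\|\phi'\|_{L^1}):\phi\in C^1,\ \|\phi\|_\infty\le\|f\|_\infty\big\}.
\]
Mollification shows that $\omega_f(\varepsilon)=O(\varepsilon)$ if $f$ has bounded variation, and that $\omega_f(\varepsilon)=O(\varepsilon^\theta)$ if $f$ is H\"older continuous of order $\theta\in(0,1)$.

\begin{thm}[Rates of convergence]\label{thm:main}
Let $\psi=u\otimes e(f)$, with $u\in\cD_0$ and $f$ bounded, have a smooth orbit.
\begin{enumerate}
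\item[(a)] If {\rm(G)} holds, then $\Delta_k(\psi)=O(\omega_f(\varepsilon_k))$.
\item[(b)] If {\rm(A)} holds, then $\Delta_k(\psi)=O(\omega_f(\sqrt{\varepsilon_k}))$.
\end{enumerate}
For $f$ of bounded variation these bounds are $O(\varepsilon_k)$ and $O(\sqrt{\varepsilon_k})$, respectively.
\end{thm}

The square root in (b) is optimal even for two-level systems in the vacuum, and (a) is optimal for every H\"older exponent (sections \ref{sec:exsqrt} and \ref{sec:exrough}). The next theorem shows that both hypotheses of (a) are necessary. Call a model \emph{regular} if every $U_t^*$ is an isometry and its domain is a core for all its generators $\sL^{(\alpha\beta)}$ and for their adjoints.

\begin{thm}[Converses]\label{thm:conv}
\leavevmode
\begin{enumerate}
\item[(a)] For every $g\in\cG$ there are a constant $C$ and a finite set $\Sigma$ of vectors $v\otimes e(\alpha)$, with $v\in\cD_0$ and $\alpha\in\mathsf{B}$, such that for every regular model $U^{(k)}$
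\[
\dist(g,\cG^{(k)})\le C\max_{\psi\in\Sigma}\Delta_k(\psi).
\]
\item[(b)] Suppose that the orbit of $\psi=u\otimes e(f)$, $u\in\cD_0$, is not smooth, and let $\varepsilon_k\to0$. Then there are models unitarily equivalent to the limit for which {\rm(A)} and {\rm(G)} hold, but $\Delta_k(\psi)/\varepsilon_k\to\infty$.
\end{enumerate}
\end{thm}

In particular, suppose that the $U^{(k)}$ are regular and that all vectors $u\otimes e(f)$, with $u\in\cD_0$ and $f$ of bounded variation, have smooth orbits. Then (G) is \emph{equivalent} to $\Delta_k(\psi)=O(\varepsilon_k)$ for all these vectors.

When the limit is bounded, the equivalence takes a nonasymptotic form that covers general initial states. Let $\psi_m$ be the $m$-photon component of $\psi$, a symmetric function on $[0,T]^m$, and put
\[
\|\psi\|_*^2=\sum_{m\ge0}\big((m+1)^8\|\psi_m\|^2+\|\nabla\psi_m\|^2\big),\qquad
\delta_k=\sup_{g\in\cG,\ \|g\|\le1}\dist(g,\cG^{(k)}).
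\]

\begin{thm}[Bounded limits]\label{thm:bdd}
Let $\cD_0=\cH_0$, so that the limit coefficients are bounded. Then
\[
\Delta_k(\psi)\le C\,\delta_k\,\|\psi\|_*\qquad\text{whenever }\|\psi\|_*<\infty,
\]
where $C$ depends only on $T$, $\|K\|$ and $\|L\|$. If $U^{(k)}$ is regular, then also $\delta_k\le C'\sup_{\|\psi\|_*\le1}\Delta_k(\psi)$, where $C'$ depends only on $T$, $\|K\|$, $\|L\|$ and $n$.
\end{thm}

The coefficients of $U^{(k)}$ may be unbounded here. We do not claim that the power of $m+1$ in $\|\cdot\|_*$ is the best possible.

\subsection{Singular perturbations}

Let $P_0$ be the projection onto $\cH_0$, and $P_1=I-P_0$.

\begin{aspt}\label{aspt}
The models $U^{(k)}$ have a common domain $\cD$, with $\cD_0=P_0\cD\subset\cD$, and
\[
K^{(k)}=k^2Y+kA+B,\qquad L^{(k)}=kF+G,\qquad N^{(k)}=S.
\]
On $\cD$ we have $YP_0=0$, $F^\dag P_0=0$ and $P_0AP_0=0$, and there is $\tilde Y$ with $Y\tilde Y=\tilde YY=P_1$. The entries of all these operators and their formal adjoints preserve $\cD$. The limit model has the coefficients
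\begin{align*}
K&=P_0(B-A\tilde YA)P_0,& L&=P_0(G-A\tilde YF)P_0,\\
M&=-P_0S(G^\dag-F^\dag\tilde YA)P_0,& N&=P_0S(I+F^\dag\tilde YF)P_0.
\end{align*}
\end{aspt}

This is the setting of \cite[theorem 3]{BHS}. The further identities imposed there ensure \eqref{eq:hp} for the limit, which for us is part of being a model.

\begin{thm}[Order of adiabatic elimination]\label{thm:sing}
Under assumption \ref{aspt}, hypothesis {\rm(G)} holds with $\varepsilon_k=1/k$. Moreover:
\begin{enumerate}
\item[(a)] $\Delta_k(\psi)=O(1/k)$ if $\psi=u\otimes e(f)$ has a smooth orbit, $u\in\cD_0$, and $f$ has bounded variation.
\item[(b)] If $\cD_0=\cH_0$, then $\Delta_k(\psi)\le Ck^{-1}\|\psi\|_*$ with $C$ independent of $k$ and $\psi$.
\item[(c)] If the $U^{(k)}$ are regular, and $AP_0\ne0$ or $FP_0\ne0$, then there is a finite set $\Sigma$ as in theorem \ref{thm:conv} with $\liminf_k k\max_{\psi\in\Sigma}\Delta_k(\psi)>0$.
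\end{enumerate}
\end{thm}

Without a smooth orbit, the convergence in (a) can be arbitrarily slow (section \ref{sec:exslow}).

\section{Examples}\label{sec:ex}

\subsection{Cavities and oscillators}

The two atom--cavity models in \cite[section 3.1]{BHS}, namely cavity elimination and the Duan--Kimble model, have $\cD_0=\cH_0$. The analytic vector estimates verified there give unitarity and the core property for the prelimit equations. These estimates are symmetric under $\dag$, so they also give the core property for the adjoint generators, and the models are regular. Moreover $FP_0\ne0$ whenever the cavity is coupled to the field. By theorem \ref{thm:sing}, in both cases $\sup_{\|\psi\|_*\le1}\Delta_k(\psi)$ is of exact order $1/k$.

For unbounded limits we have the following criterion. Conditions of this kind, and the Galerkin argument, are known from the regularity theory of stochastic Schr\"odinger equations \cite{MR,FM}. The proof uses the It\^o integral recalled at the start of section \ref{sec:pf}.

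\begin{prop}\label{prop:lyap}
Let $H\ge I$ be self-adjoint, with $\cD_0=\bigcap_p\Dom(H^p)$ and $X_p=H^p$. Suppose that for all $p$ and $r$ there is $\kappa$ such that
\[
2\re\langle H^pv,H^p(K^\dag+M^\dag\alpha)v\rangle+\|H^p(L^\dag+N^\dag\alpha)v\|^2\le\kappa\|H^pv\|^2
\]
for $v\in\cD_0$ and $|\alpha|\le r$. Then $u\otimes e(f)$ has a smooth orbit for all $u\in\cD_0$ and all bounded $f$.
\end{prop}

\begin{proof}
Let $f$ be a step function with $|f|\le r$, and let $\Pi_j=1_{[1,j]}(H)$. The equation
\[
d\xi^j=\Pi_j(K^\dag+M^\dag f)\xi^j\,dt+\Pi_j(L^\dag+N^\dag f)\xi^j\,dW,\qquad\xi^j_0=\Pi_ju,
\]
has bounded coefficients on $\Pi_j\cH_0$. It\^o's formula gives $\|H^p\xi^j_t\|^2\le e^{\kappa t}\|H^pu\|^2$. For a step function $g$, the number $\langle\xi^j_t,v\otimes e_t(g)\rangle$ is a matrix element of a product of the semigroups generated by the operators $\Pi_j\sL^{(\alpha\beta)}\Pi_j$. These operators are dissipative after a shift independent of $j$, and converge to $\sL^{(\alpha\beta)}$ on its core $\cD_0$. By the classical Trotter--Kato theorem, $\xi^j_t\to U_t^*(u\otimes e_t(f))$ weakly. The bound passes to this limit, and then to all $f$ with $|f|\le r$, by weak lower semicontinuity.
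\end{proof}

In the oscillating mirror model of \cite[section 3.2]{BHS}, $\cD_0$ is the Schwartz space, and we take for $H$ one plus the number operator of the mirror. There $L=M=0$, $K$ is an imaginary multiple of $H-I$, and $N$ is multiplication by a smooth function which is bounded with all its derivatives. Thus $N^\dag$ is bounded on each $\Dom(H^p)$, the criterion holds, and the error is $O(1/k)$ for coherent inputs of bounded variation.

The criterion also allows unbounded couplings. For a damped anharmonic oscillator, take $L=b^\dag$, $N=I$, $K=iP(b^\dag b)-\frac12b^\dag b$ with $P$ a real polynomial, and $H=I+b^\dag b$. The terms free of $\alpha$ have a nonpositive sum. Those linear in $\alpha$ add up to $-2\re\alpha\langle v,[H^{2p},b^\dag]v\rangle$, which is $O(\|H^pv\|^2)$.

\subsection{The square root is necessary}\label{sec:exsqrt}

Let $n=1$, let $\cH=\mathbb{C}^2$ have basis $|0\rangle,|1\rangle$, and take the limit $U_t=I$ on $\cH_0=\mathbb{C}|0\rangle$. Put $N^{(k)}=I$ and
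\[
L^{(k)}=k^{-1}|0\rangle\langle1|,\qquad K^{(k)}=ik|1\rangle\langle1|-\tfrac12k^{-2}|0\rangle\langle0|.
\]
The vectors $u^{(k)}=|0\rangle-i\bar\alpha k^{-2}|1\rangle$ satisfy $(K^{(k)}+\beta L^{(k)}+\bar\alpha M^{(k)})u^{(k)}=O(k^{-2})$. Hence (A) holds with $\varepsilon_k=k^{-2}$, even for all $\alpha,\beta\in\mathbb{C}$. For $\psi=|0\rangle\otimes\Omega$, the unit vector $U^{(k)*}_T\psi$ has vacuum component $e^{-T/2k^2}\psi$. Therefore
\[
\Delta_k(\psi)\ge(1-e^{-T/k^2})^{1/2}\sim\sqrt{T\varepsilon_k}.
\]

\subsection{Rough inputs}\label{sec:exrough}

With the same spaces and limit, put $N^{(k)}=I$, $L^{(k)}=|1\rangle\langle0|$ and $K^{(k)}=\lambda_k|1\rangle\langle1|$, where $\lambda_k=i2^k-\frac12$. Replacing $u$ by $u-\lambda_k^{-1}L^{(k)}y$ shows that (G) holds with $\varepsilon_k=2^{-k}$. Let $T=2\pi$, $0<\theta<1$ and
\[
f(s)=e^{-s/2}\sum_{j\ge1}2^{-j\theta}e^{-i2^js},
\]
which is H\"older continuous of order $\theta$. The coefficient $z(t)$ of $|1\rangle\otimes\Omega$ in $U_t^{(k)*}(|0\rangle\otimes e_t(f))$ solves $z'=\bar\lambda_kz-f$ with $z(0)=0$. Hence
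\[
\Delta_k(|0\rangle\otimes e(f))\ge|z(2\pi)|=2\pi e^{-\pi}\varepsilon_k^{\theta}.
\]

\subsection{Arbitrarily slow elimination}\label{sec:exslow}

Let $n=1$, $\cH=\ell^2(\mathbb{Z})\otimes\mathbb{C}^2$ and $\cH_0=\ell^2(\mathbb{Z})\otimes|0\rangle$. Let $S^\dag$ be the right shift, and let $c$ be multiplication by numbers $c_m\in(0,1]$. Take for $\cD_0$ the completion of the finite sequences with respect to all words $X_j$ in $S,S^\dag,c,c^{-1}$, and $\cD=\cD_0\otimes\mathbb{C}^2$. Put $L^{(k)}=0$, $N^{(k)}=S$ and
\[
K^{(k)}=i\begin{pmatrix}1&kc\\kc&k^2c^2\end{pmatrix}.
\]
Assumption \ref{aspt} holds with $\tilde Y=-ic^{-2}|1\rangle\langle1|$, and the limit has $K=L=M=0$ and $N=S$. All these models have bounded coefficients, and all hypotheses of \cite[theorem 3]{BHS} hold.

Let $T=1+\pi$, let $u\in\cH_0$ be the basis vector at site $0$, and let $\psi=u\otimes e(1_{[0,1]})$. For $t\ge1$ the vector $\chi=U_t^*\psi$ is constant, and its component at site $m\ge0$ has norm $(m!)^{-1/2}$. Since $U_t^{(k)*}\psi=e^{-(t-1)K^{(k)}}U_1^{(k)*}\psi$, we have
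\[
\|(e^{-(t-1)K^{(k)}}-I)\chi\|\le2\Delta_k(\psi).
\]
At site $m$, $K^{(k)}$ is $i\lambda$ times the projection onto $(1,kc_m)$, where $\lambda=1+k^2c_m^2$. The choice $t=1+\pi/\lambda$ gives $\Delta_k(\psi)\ge(\lambda\,m!)^{-1/2}$, which is at least $(2\cdot m!)^{-1/2}$ if $kc_m\le1$.

Given any sequence $\eta_k\to0$, choose $c_m\downarrow0$ ($m\ge0$) so that $\eta_k\le(2\cdot(m+1)!)^{-1/2}$ for all $k>1/c_m$. Using the least $m\ge0$ with $kc_m\le1$, we find $\Delta_k(\psi)\ge\eta_k$ for all large $k$.

\section{Proof of the upper bounds}\label{sec:pf}

We first collect some identities, valid for any model. For $g_i=(u_i,y_i,x_i,w_i)$ put
\[
[g_1,g_2]=\langle u_1,x_2\rangle+\langle x_1,u_2\rangle+\langle w_1,w_2\rangle-\langle y_1,y_2\rangle.
\]
On the graph, \eqref{eq:hp} gives $\|w\|^2=\|y-L^\dag u\|^2=\|y\|^2-2\re\langle u,x\rangle$. By polarization the graph is \emph{neutral}: the form $[\cdot,\cdot]$ vanishes on it. Also by \eqref{eq:hp}, the graph is the image of $\cD\oplus\cD^n$ under
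\[
\Gamma(u,w)=(u,\ L^\dag u+N^\dag w,\ -K^\dag u-M^\dag w,\ w).
\]
The equation for $U$ implies, for $v\in\cH$ and $u\in\cD$,
\begin{multline}\label{eq:weak}
\langle v\otimes e_t(f),U_t\,u\otimes e_t(g)\rangle=\langle v,u\rangle\\
+\int_0^t\langle v\otimes e_s(f),U_s(K+Lg(s)+f(s)^*M+f(s)^*Ng(s))u\otimes e_s(g)\rangle\,ds.
\end{multline}
This holds for step functions $f,g$, and hence for all $f,g\in L^2$ by continuity.

We identify $\cF$ with the $L^2$ space of an $n$-dimensional Wiener process $W$. A process $c_s\in\cK^n\otimes\cF$ is adapted if $c_s\in\cK^n\otimes\cF_{[0,s]}$. The It\^o integral $\int c\,dW$ is isometric on adapted processes, raises the photon number by one, and is determined by
\begin{equation}\label{eq:ito}
\Big\langle\int_0^tc_s\,dW_s,\ v\otimes e_t(g)\Big\rangle=\int_0^t\langle c_s,g(s)v\otimes e_s(g)\rangle\,ds.
\end{equation}
Objects belonging to one fixed prelimit model carry a prime.

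\subsection{The graph at scale $h$}\label{sec:graph}

Let $\cK_h=\cH\otimes(\cF_{[0,h]}\ominus\mathbb{C}\Omega)$. We identify $\cH$ with $\cH\otimes\Omega$, and embed $\cH^n$ isometrically in $\cK_h$ by $y\mapsto h^{-1/2}\sum_iy_i\otimes W_h^i$. Writing $e_h(\alpha)=\Omega+\sqrt h\,\alpha_h$, we then have
\begin{equation}\label{eq:alphah}
\|u\otimes\alpha_h-\alpha u\|=O(\sqrt h)\,\|u\|.
\end{equation}
The symbols $\alpha^*,\alpha_h^*:\cK_h\to\cH$ denote the adjoints of $u\mapsto\alpha u$ and $u\mapsto u\otimes\alpha_h$.

Put $D_h=(I-U_h'^*U_h')^{1/2}$. Let $\cG_h$ be the closed subspace of
\[
\cX_h=\cH\oplus\cK_h\oplus\cH\oplus\cK_h\oplus(\cH\otimes\cF_{[0,h]})
\]
consisting of all $(u,y,x,w,z)$ such that
\[
U_h'(u+\sqrt h\,y)=u+hx+\sqrt h\,w,\qquad D_h(u+\sqrt h\,y)=\sqrt h\,z.
\]
Every pair $(u,y)$ determines one element. Since $U_h'^*U_h'+D_h^2=I$, elements of $\cG_h$ satisfy
\begin{gather}
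u+\sqrt h\,y=U_h'^*(u+hx+\sqrt h\,w)+\sqrt h\,D_hz,\label{eq:back}\\
[g_1,g_2]+\langle z_1,z_2\rangle+h\langle x_1,x_2\rangle=0.\label{eq:neut}
\end{gather}
Embed $\cX$ in $\cX_h$ with $z=0$, and define
\[
d(g)=\limsup_{h\downarrow0}\dist(g,\cG_h),\qquad g\in\cX.
\]
This is a seminorm with $d(g)\le\|g\|$. For the model $U^{(k)}$ we call it $d_k$.

\begin{lem}\label{lem:cons}
We have $d(g)\le\dist(g,\cG')$ for all $g\in\cX$.
\end{lem}

\begin{proof}
It suffices to show that $d$ vanishes on the elements $g=(u,\beta u,x,w)$ of $\cG'$, as these span $\cG'$. Put $Z_tv=U_t'(v\otimes e_t(\beta))$. By \eqref{eq:weak} and \eqref{eq:ito},
\[
Z_hu=u+\int_0^hZ_sx\,ds+\int_0^hZ_sw\,dW_s.
\]
As $Z_sv\to v$ for $s\downarrow0$, the element $(u,u\otimes\beta_h,x_h,w_h,z_h)$ of $\cG_h$ satisfies $\|x_h-x\|+\|w_h-w\|\to0$. Then \eqref{eq:alphah} and \eqref{eq:neut} give $\|z_h\|^2\to-[g,g]=0$.
\end{proof}

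\begin{lem}\label{lem:sqrt}
If {\rm(A)} holds, then $d_k(g)=O(\sqrt{\varepsilon_k})$ for every $g\in\cG$.
\end{lem}

\begin{proof}
Write $\varepsilon=\varepsilon_k$. All estimates below are uniform in $k$ and in $h\le h_0(k)$, where $h_0(k)\le\varepsilon^2$ is sufficiently small. We first claim that for $g=(u,y,x,w)\in\cG$ and $\alpha\in\mathsf{B}$ there is $g^\alpha=(u^\alpha,y^\alpha,x^\alpha,w^\alpha,z^\alpha)\in\cG_h$, of norm $O(1)$, with
\begin{equation}\label{eq:claim}
u^\alpha=u+O(\varepsilon),\qquad y^\alpha=y+O(\varepsilon),\qquad x^\alpha+\alpha^*w^\alpha=x+\alpha^*w+O(\varepsilon).
\end{equation}
By linearity we may assume $y=\beta u$ with $\beta\in\mathsf{B}$. Take $u^\alpha=u^{(k)}$ from (A), and $y^\alpha=u^\alpha\otimes\beta_h$. For small $h$,
\[
x^\alpha+\alpha_h^*w^\alpha=h^{-1}(T_h^{(k;\alpha\beta)}-I)u^{(k)}=\sL^{(\alpha\beta)}u+O(\varepsilon)=x+\alpha^*w+O(\varepsilon).
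\]
By \eqref{eq:neut}, $\|w^\alpha\|^2+\|z^\alpha\|^2\le\|y^\alpha\|^2+2\|u^\alpha\|\|x^\alpha\|\le C(1+\|w^\alpha\|)$. Thus $g^\alpha$ is bounded, and \eqref{eq:alphah} gives \eqref{eq:claim}.

From now on we absorb $z$ into the fourth component $w$. Then \eqref{eq:neut} says that $[g_1,g_2]=O(\varepsilon)$ for bounded elements of $\cG_h$. It suffices to treat $g=\Gamma(u,\alpha u)$ with $\alpha\in\mathsf{B}$, since such elements span $\cG$. Put $a=w^0-\alpha u$, so that
\[
g^0-g=(O(\varepsilon),O(\varepsilon),O(\varepsilon),a).
\]
Comparing $[g^0,g^0]=O(\varepsilon)$ with $[g,g]=0$ gives
\begin{equation}\label{eq:a}
\|a\|^2=-2\re\langle u,\alpha^*a\rangle+O(\varepsilon).
\end{equation}
The difference $q=g^0-g^\alpha$ is a bounded element of $\cG_h$. By \eqref{eq:claim} it has the form $(O(\varepsilon),O(\varepsilon),x_q,w_q)$ with $x_q+\alpha^*w_q=\alpha^*a+O(\varepsilon)$. From $[q,q]=O(\varepsilon)$ we get $\|w_q\|^2=O(\varepsilon)$. From $[g^0,q]=O(\varepsilon)$ we get $\langle u,x_q\rangle+\langle\alpha u+a,w_q\rangle=O(\varepsilon)$, that is,
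\[
\langle u,\alpha^*a\rangle=-\langle a,w_q\rangle+O(\varepsilon).
\]
Inserting this in \eqref{eq:a} yields $\|a\|^2\le C\sqrt\varepsilon\,\|a\|+C\varepsilon$. Hence $\|a\|=O(\sqrt\varepsilon)$.
\end{proof}

Let $Q_h:\cX\to\cX_h$ be the restriction of the orthogonal projection onto $\cG_h^\perp$. Along a subsequence of $h=T2^{-l}$, the contractions $Q_h^*Q_h$ converge weakly. Let $Q$ be the positive square root of the limit. Then $Q$ is a contraction on $\cX$, and
\begin{equation}\label{eq:Q}
\|Qg\|\le d(g).
\end{equation}
Along the subsequence, $\|Q_h\zeta\|\to\|Q\zeta\|$ for $\zeta$ in any ampliation of $\cX$, uniformly on compact sets.

\subsection{Stability}

Let $Jh\le T$ and $I_j=[jh,(j+1)h]$ for $0\le j<J$. Let $V_j$ and $D_j$ be the shifted copies of $U_h'^*$ and $D_h$, which act on $\cH\otimes\cF_{I_j}$. Put $V_{>j}=V_{J-1}\cdots V_{j+1}$, and note that $U_{Jh}'^*=V_{J-1}\cdots V_0$. Let $\Lambda_j$ count the photons outside $I_j$.

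\begin{lem}\label{lem:sum}
For any $\rho_j\in\cH\otimes\cF$ we have $\|\sum_jV_{>j}D_j\rho_j\|^2\le\sum_j\|\rho_j\|^2$. If each $\rho_j$ has at least one photon in $I_j$, then
\[
\max\Big\{\Big\|\sum_jV_{>j}\rho_j\Big\|,\ \Big\|\sum_jV_{>j}V_j\rho_j\Big\|\Big\}\le2\Big(\sum_j\|(\Lambda_j+1)\rho_j\|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
As $V_jV_j^*+D_j^2=I$, we have $\|V_j\zeta+D_j\rho\|^2\le\|\zeta\|^2+\|\rho\|^2$. Iteration gives the first claim.

For the first sum in the second claim, let $\rho_{jm}$ be the component of $\rho_j$ with exactly $m$ photons before $I_j$. The vector $V_{>j}\rho_{jm}$ has $m$ photons in $[0,jh]$ and more than $m$ in $[0,(j+1)h]$. For fixed $m$ these properties are mutually exclusive as $j$ varies. So $\|\sum_jV_{>j}\rho_{jm}\|^2\le\sum_j\|\rho_{jm}\|^2$.

For the second sum, let $\rho_{jm}$ instead be the component with exactly $m$ photons after $I_j$. Fix $m$, and put $\zeta_0=0$ and $\zeta_{j+1}=V_j(\zeta_j+\rho_{jm})$. By induction $\zeta_j$ has at most $m$ photons in $[jh,T]$, while $\rho_{jm}$ has more than $m$ there. The two are orthogonal, so $\zeta_J=\sum_jV_{>j}V_j\rho_{jm}$ satisfies $\|\zeta_J\|^2\le\sum_j\|\rho_{jm}\|^2$.

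In both cases we sum over $m$. By the Cauchy--Schwarz inequality,
\[
\sum_m\Big(\sum_j\|\rho_{jm}\|^2\Big)^{1/2}\le\frac{\pi}{\sqrt6}\Big(\sum_{j,m}(m+1)^2\|\rho_{jm}\|^2\Big)^{1/2},
\]
and $\sum_m(m+1)^2\|\rho_{jm}\|^2\le\|(\Lambda_j+1)\rho_j\|^2$.
\end{proof}

A \emph{path} in a Hilbert space $\cK$ is a finite sum of terms
\[
\Phi_s=\xi_s\otimes e(f1_{[s,T]}),\qquad\xi_s=\xi_0+\int_0^sb_r\,dr+\int_0^sc_r\,dW_r,
\]
where $f\in L^2$, $\xi_0\in\cK$, and $b,c$ are adapted with $(\Lambda+1)b\in L^1$ and $(\Lambda+1)c\in L^2$. The decomposition is part of the data. The drift, output and input of such a term are
\[
\Phi^0_s=b_s\otimes e(f1_{[s,T]}),\qquad\Phi^\out_s=c_s\otimes e(f1_{[s,T]}),\qquad\Phi^\inn_s=f(s)\Phi_s,
\]
and they are extended additively. A bounded operator from $\cK$ to another Hilbert space maps paths to paths and commutes with these three operations. Put
\begin{gather*}
\|\zeta\|_{(1)}=\int_0^T\|\zeta_s\|\,ds,\qquad\|\zeta\|_{(2)}^2=\int_0^T\|(\Lambda+1)\zeta_s\|^2\,ds,\\
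\tn{\Phi}=\sup_s\|\Phi_s\|+\|\Phi^0\|_{(1)}+\|\Phi\|_{(2)}+\|\Phi^\out\|_{(2)}+\|\Phi^\inn\|_{(2)}.
\end{gather*}
The \emph{residual} of a path $\gamma=(\Psi,\mathsf y,\mathsf x,\mathsf w)$ in $\cX$ is
\[
R(\gamma)=\|\Psi^0+\mathsf x\|_{(1)}+\|\Psi^\out-\mathsf y\|_{(2)}+\|\Psi^\inn-\mathsf w\|_{(2)}.
\]

\begin{prop}\label{prop:stab}
Every path $\gamma=(\Psi,\mathsf y,\mathsf x,\mathsf w)$ in $\cX$ satisfies
\[
\sup_{t\le T}\|U_t'^*\Psi_0-\Psi_t\|\le2R(\gamma)+(T+5)\,\tn{Q\gamma}.
\]
\end{prop}

\begin{proof}
Both sides depend continuously on the data $f\in L^2$, $(\Lambda+1)b\in L^1$ and $(\Lambda+1)c\in L^2$. We may therefore assume that the data are right-continuous step functions, adapted in the case of $b$ and $c$, with jumps at dyadic multiples of $T$. By weak continuity of $U_t'^*$, we may assume that $t$ is a dyadic multiple of $T$ as well. Take $h$ in the subsequence defining $Q$, so small that $t=Jh$ and all jumps are multiples of $h$.

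Let $Q_{h,1}:\cX\to\cH$ be the first component of $Q_h$, and consider the corrected path $\Phi=\Psi-Q_{h,1}\gamma$. Fix $s=jh$, and let $E$ project onto the vacuum of $\cF_{I_j}$. We use the identifications of section \ref{sec:graph}, shifted to $I_j$. Since the data are constant inside $I_j$,
\[
\Phi_{s+h}=E\Phi_s+hE\Phi^0_s+\sqrt h\,E\Phi^\out_s,\qquad\Phi_s=E\Phi_s+\sqrt h\,E\Phi^\inn_s+r_j.
\]
Here $r_j$ has at least two photons in $I_j$, and $\|(\Lambda+1)r_j\|=O(h)$ uniformly in $j$.

Regard $E\gamma_s$ as an element of $\cX$ tensored with the Fock space outside $I_j$, and let $(q_1,\dots,q_5)=Q_hE\gamma_s$. Then $E\gamma_s-Q_hE\gamma_s$ lies in the ampliation of $\cG_h$, and its first component is $E\Phi_s$. So \eqref{eq:back} gives
\[
E\Phi_s+\sqrt h(E\mathsf y_s-q_2)=V_j\big(E\Phi_s+h(E\mathsf x_s-q_3)+\sqrt h(E\mathsf w_s-q_4)\big)-\sqrt h\,D_jq_5.
\]
Combining these identities, we obtain
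\begin{equation}\label{eq:local}
\Phi_{s+h}-V_j\Phi_s=\rho_j^0+\rho_j^\out+V_j\rho_j^\inn-\sqrt h\,D_jq_5,
\end{equation}
where
\begin{align*}
\rho^0_j&=h\big(E\Phi_s^0+V_j(E\mathsf x_s-q_3)\big),\\
\rho^\out_j&=\sqrt h\,(E\Phi_s^\out-E\mathsf y_s+q_2),\\
\rho^\inn_j&=\sqrt h\,(E\mathsf w_s-E\Phi_s^\inn-q_4)-r_j.
\end{align*}
The contractions $U_h'^*$ tend to $I$ weakly, hence strongly, and $\{\mathsf x_s:s\le T\}$ is compact. Thus $\|(V_j-I)E\mathsf x_s\|=o(1)$ uniformly in $j$. With the abbreviation $|\zeta|=\|(\Lambda+1)\zeta\|$, it follows that
\begin{align*}
\|\rho_j^0\|&\le h\big(\|\Psi_s^0+\mathsf x_s\|+\|Q_h\gamma_s^0\|+\|Q_h\gamma_s\|+o(1)\big),\\
\|(\Lambda_j+1)\rho_j^\out\|&\le\sqrt h\,\big(|\Psi_s^\out-\mathsf y_s|+|Q_h\gamma_s^\out|+|Q_h\gamma_s|\big),\\
\|(\Lambda_j+1)\rho_j^\inn\|&\le\sqrt h\,\big(|\Psi_s^\inn-\mathsf w_s|+|Q_h\gamma_s^\inn|+|Q_h\gamma_s|+o(1)\big),
\end{align*}
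and $\|q_5\|\le\|Q_h\gamma_s\|$. On the right-hand sides $Q_h\gamma$ is a path in $\cX_h$, and $\Lambda$ acts only on the factor $\cF$.

Apply $V_{>j}$ to \eqref{eq:local} and sum over $j$. The left side telescopes to $\Phi_t-U_t'^*\Phi_0$. We estimate the terms $\rho_j^0$ by the triangle inequality. Both $\rho_j^\out$ and $\rho_j^\inn$ have at least one photon in $I_j$, so lemma \ref{lem:sum} applies to the other three sums. The resulting bounds are Riemann sums, formed from vector functions that are uniformly continuous between finitely many jumps. As $h\to0$ along the subsequence, they converge to the corresponding integrals with $Q$ in place of $Q_h$. Finally, replacing $\Phi$ by $\Psi$ at times $0$ and $t$ costs at most $2\sup_s\|Q_h\gamma_s\|$. Collecting terms proves the claim.
\end{proof}

\subsection{The limit orbit}

By the closed graph theorem, an operator that preserves $\cD_0$ together with its formal adjoint is continuous on $\cD_0$. So for each $p$ it extends to a bounded map $\cH_q\to\cH_p$ for some $q$. Applying this to $I+\sum_{j\le p}X_j^\dag X_j$, we find for each $p$ some $q$ and $C$ with
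\begin{equation}\label{eq:interp}
\|\zeta\|_p^2\le C\|\zeta\|\,\|\zeta\|_q,\qquad\zeta\in\cH_q\otimes\cF.
\end{equation}

\begin{lem}\label{lem:orbit}
Let $\psi$ be a finite sum of vectors $u\otimes e(f)$, each with $f$ bounded and with a smooth orbit. Then $\Psi_t=U_t^*\psi$ is a path in every $\cH_p$, with $\sup_t\|(\Lambda+1)\Psi_t\|_p<\infty$, and
\begin{equation}\label{eq:orbit}
\Gamma(\Psi,\Psi^\inn)=(\Psi,\Psi^\out,-\Psi^0,\Psi^\inn).
\end{equation}
For every bounded nondecreasing function $\varphi$,
\begin{equation}\label{eq:flux}
\langle\Psi_t,\varphi(\Lambda)\Psi_t\rangle\le\langle\psi,\varphi(\Lambda)\psi\rangle+\int_0^t\langle\Psi^\out_s,(\varphi(\Lambda+1)-\varphi(\Lambda))\Psi^\out_s\rangle\,ds.
\end{equation}
\end{lem}

\begin{proof}
For a single term, $\Psi_t=\xi_t\otimes e(f1_{[t,T]})$ with $\xi_t=U_t^*(u\otimes e_t(f))$. The process $\xi$ is bounded in each $\cH_p\otimes\cF$ and weakly continuous in $\cH_0\otimes\cF$. It is therefore weakly continuous, and so measurable, in each $\cH_p\otimes\cF$. Equations \eqref{eq:weak} and \eqref{eq:ito} now say that
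\[
\xi_t=u+\int_0^t(K^\dag+M^\dag f(s))\xi_s\,ds+\int_0^t(L^\dag+N^\dag f(s))\xi_s\,dW_s.
\]
This defines $\Psi^0$ and $\Psi^\out$, and proves \eqref{eq:orbit}.

Let $\pi_m$ project onto $\Lambda=m$, with $\pi_{-1}=0$. It\^o's formula and the product rule give, also for finite sums,
\[
\frac{d}{dt}\|\pi_m\Psi\|^2=2\re\langle\pi_m\Psi,\pi_m\Psi^0\rangle+\|\pi_{m-1}\Psi^\out\|^2-\|\pi_{m-1}\Psi^\inn\|^2.
\]
Put $\nu_m=\|\pi_m\Psi^\out\|^2-\|\pi_m\Psi^\inn\|^2$. By \eqref{eq:orbit} and neutrality, the right side is $\nu_{m-1}-\nu_m$. Summation by parts gives \eqref{eq:flux}.

Take $\varphi(m)=\min(m+1,\ell)^4$, so that $\varphi(m+1)-\varphi(m)\le15\varphi(m)^{3/4}$. For a single term, two applications of \eqref{eq:interp} give $\|\pi_m\Psi^\out\|^2\le C\|\pi_m\Psi\|^{3/2}\|\pi_m\Psi\|_r^{1/2}$ for some $r$. By Young's inequality,
\[
\varphi(m)^{3/4}\|\pi_m\Psi^\out\|^2\le C\big(\varphi(m)\|\pi_m\Psi\|^2+\|\pi_m\Psi\|_r^2\big).
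\]
Insert this in \eqref{eq:flux}, apply Gronwall's lemma and let $\ell\to\infty$. We obtain $\sup_t\|(\Lambda+1)^2\Psi_t\|<\infty$. Applying \eqref{eq:interp} to each $\pi_m\Psi_t$ then gives
\[
\|(\Lambda+1)\Psi_t\|_p^2\le C\|(\Lambda+1)^2\Psi_t\|\,\|\Psi_t\|_q,
\]
which is bounded in $t$. The integrability required of a path follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Put $\eta_k=\varepsilon_k$ in case (a) and $\eta_k=\sqrt{\varepsilon_k}$ in case (b). Let $Q^{(k)}$ be the operator $Q$ of the model $U^{(k)}$. By \eqref{eq:Q} and lemmas \ref{lem:cons} and \ref{lem:sqrt}, the continuous linear maps $\eta_k^{-1}Q^{(k)}\Gamma$ are pointwise bounded on the Fr\'echet space $\cD_0^{n+1}$. The Banach--Steinhaus theorem gives $p$ and $C$ such that
\[
\|Q^{(k)}\Gamma v\|\le C\eta_k\|v\|_p\qquad\text{for all }k\text{ and }v\in\cD_0^{n+1}.
\]
Increase $p$ so that $\Gamma$ is bounded from $\cH_p^{n+1}$ to $\cX$.

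Let $\Psi_t=U_t^*\psi$, and let $\phi\in C^1$ with $\|\phi\|_\infty\le\|f\|_\infty$. By lemma \ref{lem:orbit}, $\Theta=(\Psi,\phi\Psi)$ is a path in $\cH_p^{n+1}$. The derivative of $\phi$ enters only through the term $\phi'\Psi$ of its drift, so $\tn{\Theta}\le C(1+\|\phi'\|_{L^1})$. By \eqref{eq:orbit}, the path $\gamma=\Gamma\Theta$ satisfies
\[
\gamma=(\Psi,\Psi^\out,-\Psi^0,\Psi^\inn)+\Gamma(0,(\phi-f)\Psi),
\]
and therefore $R(\gamma)\le C\|f-\phi\|_{L^2}$. Proposition \ref{prop:stab} yields
\[
\Delta_k(\psi)\le C\|f-\phi\|_{L^2}+C\eta_k(1+\|\phi'\|_{L^1}),
\]
with $C$ independent of $k$ and $\phi$. Take the infimum over $\phi$.
\end{proof}

\begin{proof}[Proof of the upper bound in theorem \ref{thm:bdd}]
Let $\mathcal E$ be the span of the vectors $u\otimes e(f)$ with $f\in C^1$. It is dense for $\|\cdot\|_*$. Indeed, its closure contains the Taylor coefficients $u\otimes f^{\otimes m}$ of $z\mapsto u\otimes e(zf)$, hence all symmetric polynomial kernels, and polynomials are dense in the Sobolev space $H^1$ of a cube. So we may take $\psi\in\mathcal E$.

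Define $a_s$ on $\mathcal E$ by $a_s(u\otimes e(f))=f(s)u\otimes e(f)$, so that $(a_s\psi)_{m-1}=\sqrt m\,\psi_m(s,\cdot)$. We first show that
\begin{equation}\label{eq:number}
\|(\Lambda+1)^{j/2}U_t^*\chi\|\le C\|(\Lambda+1)^{j/2}\chi\|,\qquad\chi\in\mathcal E,\quad j=0,1,2.
\end{equation}
The case $j=0$ is clear. The orbit of $\chi$ has output $L^\dag U_s^*\chi+N^\dag U_s^*a_s\chi$, and
\[
\int_0^T\|(\Lambda+1)^{(j-1)/2}a_s\chi\|^2\,ds=\|\Lambda^{j/2}\chi\|^2.
\]
For $j=1,2$, the increments of $\varphi(m)=\min(m+1,\ell)^j$ are at most $3(m+1)^{j-1}$. So \eqref{eq:flux}, with $\ell\to\infty$, derives case $j$ from case $j-1$.

Now put $\zeta_s=(\psi,a_s\psi)$ and $\Theta_s=U_s^*\zeta_s=(\Psi_s,\Psi_s^\inn)$. This is a path, and $R(\Gamma\Theta)=0$ by \eqref{eq:orbit}. Componentwise,
\[
\Theta_s^\inn=U_s^*a_s\zeta_s,\qquad\Theta_s^\out=L^\dag\Theta_s+N^\dag\Theta_s^\inn,\qquad\Theta_s^0=K^\dag\Theta_s+M^\dag\Theta_s^\inn+U_s^*\partial_s\zeta_s.
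\]
By lemma \ref{lem:cons} and \eqref{eq:Q}, $\|Q^{(k)}\Gamma\|\le\delta_k\|\Gamma\|$. We also have $\sup_s\|\zeta_s\|\le T^{-1/2}\|\zeta\|_{(2)}+\|\partial_s\zeta\|_{(1)}$. Hence proposition \ref{prop:stab} and \eqref{eq:number} give
\[
\Delta_k(\psi)\le C\delta_k\big(\|\psi\|_{(2)}+\|a_s\psi\|_{(2)}+\|a_sa_s\psi\|_{(2)}+\|\partial_sa_s\psi\|_{(1)}\big).
\]
The first two terms are at most $C\|\psi\|_*$. So is the last, because $\int\|\partial_sa_s\psi\|^2ds=\sum_m\|\nabla\psi_m\|^2$. For the third, the fundamental theorem of calculus in the second variable of $\psi_m$ gives
\begin{align*}
\|a_sa_s\psi\|_{(2)}^2&\le\sum_{m\ge2}m^4\int_0^T\|\psi_m(s,s,\cdot)\|^2\,ds\\
&\le\sum_{m\ge2}m^4\big(T^{-1}\|\psi_m\|^2+2\|\psi_m\|\|\nabla\psi_m\|\big)\le C\|\psi\|_*^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of the converses}\label{sec:convpf}

\begin{lem}\label{lem:lower}
Let $U'$ be regular, and let $\Delta$ denote its error. Let $u\in\cD_0$ and $\alpha\in\mathsf{B}$, and put $b=(K^\dag+M^\dag\alpha)u$ and $c=(L^\dag+N^\dag\alpha)u$. Then
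\[
\dist(\Gamma(u,\alpha u),\cG')\le C\max\{\Delta(v\otimes e(\alpha)):v=u,b,c_1,\dots,c_n\},
\]
where $C$ depends only on $T$ and $n$.
\end{lem}

\begin{proof}
Let $\mathsf R_t$ be the second quantization of time reversal on $[0,t]$, and put $Z_tv=\mathsf R_tU_t^*(v\otimes e_t(\alpha))$. Suppose that $g$ takes the values $\beta_1,\dots,\beta_m$ on successive intervals of lengths $\tau_1,\dots,\tau_m$ that fill $[0,t]$. The cocycle property gives
\[
\langle v\otimes e_t(g),Z_tu\rangle=\langle v,T_{\tau_1}^{(\alpha\beta_1)*}\cdots T_{\tau_m}^{(\alpha\beta_m)*}u\rangle.
\]
Since $\cD_0$ is a core for $\sL^{(\alpha\beta)}$, we have $u\in\Dom(\sL^{(\alpha\beta)*})$ and $\sL^{(\alpha\beta)*}u=b+\beta^*c$. Differentiating in $t$ and using \eqref{eq:ito}, we obtain
\begin{equation}\label{eq:dual}
Z_tu=u+\int_0^tZ_sb\,ds+\int_0^tZ_sc\,dW_s.
\end{equation}
The same holds for $Z'$ and any $u'\in\cD'$, with $b'$ and $c'$ formed from the primed coefficients.

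Let $\eta$ be any number larger than the maximum in the statement. Then $\|Z_t'v-Z_tv\|\le\eta$ for $t\le T$ and $v=u,b,c_i$. The vacuum component of $Z_t'$ is the semigroup $e^{t\mathscr A}$, where $\mathscr A=\sL'^{(\alpha0)*}$. Put
\[
z(t)=e^{t\mathscr A}u-\int_0^te^{s\mathscr A}b\,ds,\qquad\bar z=\frac1T\int_0^Tz(t)\,dt.
\]
Comparison with the vacuum component of \eqref{eq:dual} gives $\|z(t)-u\|\le(1+T)\eta$. Moreover $\bar z\in\Dom(\mathscr A)$ and $\mathscr A\bar z=b+(z(T)-u)/T$. As $\cD'$ is a core for $\mathscr A$, there is $u'\in\cD'$ with $\|u'-u\|+\|b'-b\|\le C\eta$.

Subtract \eqref{eq:dual} at $t=T$ from its primed version. Since $\|Z_s'\|\le e^{T/2}$, the It\^o isometry gives
\[
\Big(\int_0^T\|Z_s'c'-Z_sc\|^2ds\Big)^{1/2}\le\|Z_T'u'-Z_Tu\|+\|u'-u\|+\int_0^T\|Z_s'b'-Z_sb\|\,ds\le C\eta.
\]
As $U_s'^*$ is an isometry, $\|c'-c\|\le\|Z_s'(c'-c)\|\le\|Z_s'c'-Z_sc\|+\sqrt n\,\eta$ for every $s$. Hence $\|c'-c\|\le C\eta$. The element $(u',c',-b',\alpha u')$ of $\cG'$ is thus within $C\eta$ of $\Gamma(u,\alpha u)=(u,c,-b,\alpha u)$.
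\end{proof}

\begin{proof}[Proof of theorem \ref{thm:conv} and of the lower bound in theorem \ref{thm:bdd}]
With $\mathbf e_i$ the standard basis vectors,
\[
\Gamma(u,w)=\Gamma\Big(u-\sum_iw_i,\,0\Big)+\sum_i\Gamma(w_i,\mathbf e_iw_i).
\]
Theorem \ref{thm:conv}(a) follows by applying lemma \ref{lem:lower} to each term. If the limit is bounded and $\|\Gamma(u,w)\|\le1$, all vectors $v$ that occur have norm bounded in terms of $n$, $\|K\|$ and $\|L\|$. As $\|v\otimes e(\alpha)\|_*\le C\|v\|$ for $\alpha\in\mathsf{B}$, this completes the proof of theorem \ref{thm:bdd}.

For theorem \ref{thm:conv}(b), choose $p$ with $\sup_t\|U_t^*\psi\|_p=\infty$. Let $H$ be the positive self-adjoint operator on $\cH_0$ with domain $\cH_p$ and $\|Hv\|=\|v\|_p$. Put $O_k=e^{i\varepsilon_kH}$, and take the models $U_t^{(k)}=O_kU_tO_k^*$ on $\cH=\cH_0$, with domains $O_k\cD_0$. Since $\|O_kv-v\|\le\varepsilon_k\|v\|_p$, both (A) and (G) hold. Moreover
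\[
\|(O_k-I)U_t^*\psi\|\le\varepsilon_k\|\psi\|_p+\Delta_k(\psi).
\]
Divide by $\varepsilon_k$. The spectral theorem and Fatou's lemma give
\[
\|U_t^*\psi\|_p\le\|\psi\|_p+\liminf_k\Delta_k(\psi)/\varepsilon_k\qquad\text{for all }t\le T.
\]
The lower limit is therefore infinite.
\end{proof}

\section{Proof of the singular perturbation theorem}\label{sec:singpf}

The point is that the correctors can be chosen to depend only on $(u,y)$, and not on $\alpha$. This gives (G) rather than (A), so no square root is lost.

\begin{proof}[Proof of theorem \ref{thm:sing}]
Let $g=(u,y,x,w)\in\cG$. Put
\[
u_1=-\tilde Y(Au+Fy),\qquad u_2=-\tilde Y(Bu+Gy+Au_1),\qquad u^{(k)}=u+k^{-1}u_1+k^{-2}u_2,
\]
and let $g^{(k)}=(u^{(k)},y,x^{(k)},w^{(k)})\in\cG^{(k)}$. Since $P_0F=0$ and $P_0AP_0=0$, we have $Yu_1=-(Au+Fy)$. Also $Yu=0$ and $F^\dag u=0$. Hence the positive powers of $k$ cancel, and
\begin{align*}
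x^{(k)}&=K^{(k)}u^{(k)}+L^{(k)}y=P_0(Bu+Gy+Au_1)+O(k^{-1})=x+O(k^{-1}),\\
w^{(k)}&=S(y-L^{(k)\dag}u^{(k)})=\tilde w+O(k^{-1}),\qquad\tilde w=S(y-G^\dag u-F^\dag u_1).
\end{align*}
The formulas for $M$ and $N$ give $P_0\tilde w=w$. Letting $k\to\infty$ in $[g^{(k)},g^{(k)}]=0$ and comparing with $[g,g]=0$ gives $\|\tilde w\|=\|w\|$. Thus $\tilde w=w$, and $g^{(k)}-g=O(k^{-1})$. This is (G).

Part (a) now follows from theorem \ref{thm:main}. If $\cD_0=\cH_0$, then $\cG$ is closed, and the uniform boundedness principle gives $\delta_k=O(k^{-1})$. So (b) follows from theorem \ref{thm:bdd}.

For (c), choose $g$ with $Au+Fy\ne0$. Then $YP_1u_1=Yu_1\ne0$, so $P_1u_1\ne0$. With $v=\tilde Yu_1$, the elements
\[
q^{(k)}=k^{-2}(v,0,K^{(k)}v,M^{(k)}v)\in\cG^{(k)}
\]
converge to $(0,0,P_1u_1,0)$. By neutrality, the functional $[q^{(k)},\cdot\,]$ vanishes on $\cG^{(k)}$, and its norm is $\|q^{(k)}\|$. Therefore
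\[
k\,\|q^{(k)}\|\dist(g,\cG^{(k)})\ge k\,\big|[q^{(k)},g]\big|=\big|[q^{(k)},k(g^{(k)}-g)]\big|\longrightarrow\|P_1u_1\|^2.
\]
Hence $\liminf_kk\dist(g,\cG^{(k)})\ge\|P_1u_1\|>0$, and theorem \ref{thm:conv}(a) gives (c).
\end{proof}

\end{document}
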